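\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mult}{Mult}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title[Hyperreflexivity and weighted Hardy spaces]{Hyperreflexivity and distance formulas for multipliers of weighted Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator algebra is hyperreflexive if the distance to it can be estimated from its invariant subspaces. The algebras generated by the unilateral shift, by the Bergman shift and by the free creation operators all have this property. We decide the question for the weighted Hardy spaces of polynomial growth of Hou and Jiang, and for the Drury--Arveson space. $(1)$ On a weighted Hardy space of polynomial growth, $M_z$ is hyperreflexive if and only if it is power bounded. In particular, the Dirichlet shift is not hyperreflexive. $(2)$ The multiplier algebra of the Drury--Arveson space in $d$ variables, $2\le d<\infty$, is not hyperreflexive. $(3)$ A distance formula holds once several vectors are tested at a time. Finitely many suffice for every space of polynomial growth. Two suffice for every complete Pick space, with constant $2$. $(4)$ Multiplication by a finite Blaschke product of large order is hyperreflexive on every space of polynomial growth. On the Dirichlet space it is hyperreflexive exactly when the order is at least two.
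\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\B_d$ be the open unit ball of $\mathbb{C}^d$, $1\le d<\infty$. Let $\sigma$ be normalized surface measure on its boundary, and let $\|\cdot\|_2$ be the norm of $L^2(\sigma)$. Given positive numbers $w_1,w_2,\ldots$, put $\beta_0=1$ and $\beta_n=w_1\cdots w_n$. The weighted Hardy space $H^2_\beta(\B_d)$ consists of the analytic functions with homogeneous expansion $f=\sum f_n$ such that
\[
\|f\|_\beta^2=\sum_{n=0}^\infty\beta_n^2\|f_n\|_2^2<\infty .
\]
Its multiplier algebra is denoted by $H^\infty_\beta(\B_d)$, and a multiplier $\psi$ is identified with the operator $M_\psi$. For $d=1$ we write $H^2_\beta$ and $H^\infty_\beta$. In that case $M_z$ is a weighted shift, and $H^\infty_\beta$ is the weakly closed unital algebra that it generates \cite{Shi}. The Dirichlet space corresponds to $d=1$ and $\beta_n^2=n+1$. The Drury--Arveson space $H^2_d$ corresponds to $\beta_n^2=\binom{n+d-1}{n}$.

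\begin{definition}[\cite{HJ}]
The space is of \emph{polynomial growth} if $\sup_k(k+1)|w_k-1|<\infty$. Equivalently, it is of \emph{$M$-polynomial growth} for some positive integer $M$, which means that
\[
\frac{k+1}{k+M+1}\le w_k\le\frac{k+M+1}{k+1}\qquad(k\ge1).
\]
\end{definition}

Multiplying these inequalities gives
\begin{equation}\label{growth}
\Big(\frac{j+1}{l+1}\Big)^M\le\frac{\beta_l}{\beta_j}\le\Big(\frac{l+1}{j+1}\Big)^M\qquad(0\le j\le l).
\end{equation}
No monotonicity is assumed. The idea of Hou and Jiang is that such a space is only finitely many differentiations away from the classical ones, so that facts about $H^2$ can be transported to it. In this way they showed that the powers of a finite Blaschke product generate Riesz bases, and obtained the following theorem.

\begin{theorem}[\cite{HJ}]\label{HJ}
Let $H^2_\beta$ be of polynomial growth and let $B$ be a finite Blaschke product of order $m$. Then $M_B$ is similar to the direct sum of $m$ copies of $M_z$.
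\end{theorem}

We apply this idea to a problem not considered in \cite{HJ}, the estimation of the distance from an operator to the multiplier algebra. We write $T^{(k)}$ for the direct sum of $k$ copies of $T$, and $\cA^{(k)}=\{A^{(k)}:A\in\cA\}$.

\begin{definition}[\cite{Arv,KL,KP}]
Let $\cA$ be a weakly closed unital algebra on a Hilbert space $\cH$. For a bounded operator $T$ and $k\ge1$, put
\[
\alpha_k(T)=\sup\big\{\dist(T^{(k)}x,\cA^{(k)}x):x\in\cH^k,\ \|x\|\le1\big\}.
\]
The algebra is \emph{$k$-hyperreflexive} if there is a constant $\kappa$ such that $\dist(T,\cA)\le\kappa\,\alpha_k(T)$ for all $T$. For $k=1$ it is called \emph{hyperreflexive}. An operator is hyperreflexive if the weakly closed unital algebra that it generates is hyperreflexive.
\end{definition}

One always has $\alpha_1(T)\le\alpha_2(T)\le\cdots\le\dist(T,\cA)$. Moreover, $\alpha_1(T)$ is the supremum of $\|(I-P)TP\|$ over the orthogonal projections $P$ onto invariant subspaces of $\cA$. Hyperreflexivity is thus the quantitative form of reflexivity.

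The notion goes back to Arveson's distance formula for nest algebras \cite{Arv}. Reflexive algebras without a distance formula were constructed by Davidson and Power \cite{DPo} and by Kraus and Larson \cite{KL}. For von Neumann algebras, a universal constant is obtained in the recent preprint \cite{OAI}. Multiplier algebras of reproducing kernel Hilbert spaces are always reflexive, but whether they are hyperreflexive is a more delicate matter. We take up three questions.

($\mathbf{I}$). Davidson \cite{Dav} proved that the unilateral shift is hyperreflexive. Bercovici \cite{Ber} proved a factorization criterion that covers the Bergman shift. In both cases the multiplier algebra is $H^\infty$. These results say nothing about the smaller multiplier algebras.

\begin{question}\label{Q1}
For which weights is $M_z$ hyperreflexive on $H^2_\beta$? In particular, is the Dirichlet shift hyperreflexive?
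\end{question}

($\mathbf{II}$). Davidson and Pitts \cite{DPi} extended Davidson's theorem to the algebra generated by $d$ free creation operators. The commutative version of that algebra is its compression to the symmetric Fock space, which is the multiplier algebra of $H^2_d$.

\begin{question}\label{Q2}
Is the multiplier algebra of $H^2_d$ hyperreflexive for $d\ge2$?
\end{question}

($\mathbf{III}$). Kli\'s and Ptak \cite{KP} developed $k$-hyperreflexivity as a substitute for hyperreflexivity. We ask how many vectors have to be tested for the algebras above. By Theorem \ref{HJ}, this amounts to asking for which finite Blaschke products $B$ the operator $M_B$ is hyperreflexive.

To our knowledge, neither the case of the Dirichlet shift nor Question \ref{Q2} has been decided before. The answers are stated in the next section.

\section{Summary of main results}

The first theorem answers Question \ref{Q1} for all weights of polynomial growth.

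\begin{theorem}\label{disc}
Let $H^2_\beta$ be of polynomial growth. The following are equivalent.
\begin{enumerate}
\item $M_z$ is hyperreflexive.
\item $M_z$ is power bounded, that is, $\sup_{j\le l}\beta_l/\beta_j<\infty$.
\item $H^\infty_\beta=H^\infty$.
\end{enumerate}
In particular, the Dirichlet shift is not hyperreflexive.
\end{theorem}

The new implication is $(1)\Rightarrow(2)$. It shows that the theorems of Davidson and Bercovici already account for every hyperreflexive shift of polynomial growth. The operators that violate the distance formula have rank one. The same phenomenon answers Question \ref{Q2}.

\begin{theorem}\label{ball}
Let $H^2_\beta(\B_d)$ be of polynomial growth, with $\beta_n\to\infty$. Then $H^\infty_\beta(\B_d)$ is not hyperreflexive. In particular, the multiplier algebra of $H^2_d$ is not hyperreflexive for $2\le d<\infty$.
\end{theorem}

The next two theorems supply the distance formulas that do hold.

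\begin{theorem}\label{jets}
Let $H^2_\beta(\B_d)$ be of $M$-polynomial growth. Then $H^\infty_\beta(\B_d)$ is $k$-hyperreflexive for every $k\ge M+3$.
\end{theorem}

Recall that a normalized complete Pick space has a reproducing kernel of the form $(1-\langle b(z),b(w)\rangle)^{-1}$, where $b$ takes values in the open unit ball of a Hilbert space and vanishes at some point. The Dirichlet and Drury--Arveson spaces are examples \cite{AM}.

\begin{theorem}\label{pick}
Let $\cH$ be a normalized complete Pick space with multiplier algebra $\Mult(\cH)$. Then every bounded operator $T$ on $\cH$ satisfies
\[
\alpha_2(T)\le\dist(T,\Mult(\cH))\le2\,\alpha_2(T).
\]
\end{theorem}

So the least number of vectors needed for the Dirichlet and Drury--Arveson spaces is exactly two. Combining these results with Theorem \ref{HJ} gives the last one.

\begin{theorem}\label{blaschke}
Let $H^2_\beta$ be of $M$-polynomial growth and let $B$ be a finite Blaschke product of order $m\ge1$.
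\begin{enumerate}
\item If $m\ge M+3$, then $M_B$ is hyperreflexive.
\item If $\beta$ is monotone, then $M_B$ is hyperreflexive if and only if $m\ge2$ or $\beta$ is bounded.
\end{enumerate}
\end{theorem}

Polynomial growth plays two roles in the proofs. For the negative results, it makes the norm a constant multiple of the $L^2$ norm, up to uniform bounds, on each dyadic band of frequencies. For the positive results, it lets us write the norm as an integral involving finitely many derivatives.

Section 3 contains the preliminaries. Theorems \ref{disc} and \ref{ball} are proved in Section 4. Theorems \ref{jets}, \ref{pick} and \ref{blaschke} are proved in Section 5.

\section{Distance functionals and equivalent norms}

A similarity $S$ changes $\dist(T,\cA)$ and $\alpha_k(T)$ by at most the factor $\|S\|\|S^{-1}\|$. Hence $k$-hyperreflexivity is preserved by similarities and by equivalent Hilbert space norms. To bound distances from below we use the elementary inequality
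\begin{equation}\label{comm}
\|AT-TA\|\le2\|A\|\dist(T,\cA)\qquad(A\in\cA),
\end{equation}
which holds whenever $\cA$ is commutative.

The first lemma is known \cite{KP}. We include its short proof.

\begin{lemma}\label{ampl}
An algebra $\cA$ is $m$-hyperreflexive if and only if $\cA^{(m)}$ is hyperreflexive.
\end{lemma}

\begin{proof}
If $\cA^{(m)}$ is hyperreflexive, apply its distance formula to $T^{(m)}$.

Conversely, let $T=(T_{ij})$ act on $\cH^m$, and let $\alpha$ be the value of $\alpha_1(T)$ relative to $\cA^{(m)}$. Testing on vectors with one nonzero coordinate gives $\|T_{ij}\|\le\alpha$ for $i\ne j$. Testing on vectors whose only nonzero coordinates are two equal ones then gives $\|T_{11}-T_{jj}\|\le4\alpha$. So $\|T-T_{11}^{(m)}\|\le C_m\alpha$, and therefore $\alpha_m(T_{11})\le(1+C_m)\alpha$. The distance formula for $T_{11}$ now gives one for $T$.
\end{proof}

\begin{lemma}\label{sup}
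Let $\cH$ be a reproducing kernel Hilbert space whose kernel functions $K_z$ are nonzero, and let $\cA=\Mult(\cH)$. Then $\dist(T,\cA)=\sup_n\alpha_n(T)$.
\end{lemma}

\begin{proof}
Put $\alpha=\sup_n\alpha_n(T)$. For a finite set $F$ of points, let $P_F$ be the projection onto the span of $\{K_z:z\in F\}$. By trace duality in finite dimensions, there are $n$ and unit vectors $x,y\in(P_F\cH)^n$ such that $y\perp\cA^{(n)}x$ and
\[
\dist(P_FTP_F,P_F\cA P_F)\le|\langle T^{(n)}x,y\rangle|\le\alpha .
\]
Choose $A_F\in P_F\cA P_F$ with $\|P_FTP_F-A_F\|\le\alpha$. Then $A_F^*K_z\in\mathbb{C}K_z$ for $z\in F$.

The net $(A_F)$ is bounded, so it has a cluster point $A$ in the weak operator topology. Every $K_z$ is an eigenvector of $A^*$, so $A\in\cA$. Since $P_F\to I$ strongly, $\|T-A\|\le\alpha$.
\end{proof}

The next lemma will reduce many test vectors to a fixed number of them. The inverse Wishart computation in its proof is familiar from randomized linear algebra \cite{HMT}.

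\begin{lemma}\label{gauss}
Let $G$ be a $k\times n$ matrix of independent complex Gaussian variables with mean $0$ and variance $1$. Let $Y\subset\mathbb{C}^n$ be a subspace with $\dim Y\le r<k$, and let $v\in\mathbb{C}^n$. Then every bounded measurable function $G\mapsto y_G\in Y$ satisfies
\[
|v-\E y_G|^2\le\frac1{k-r}\,\E|G(v-y_G)|^2 .
\]
\end{lemma}

\begin{proof}
Put $s=\dim Y$. The case $s=0$ is immediate, so let $s\ge1$. The restriction $A=G|_Y$ is a Gaussian $k\times s$ matrix, and it is almost surely injective. Put $A^+=(A^*A)^{-1}A^*$, and let $Q=AA^+$ be the projection onto its range. We have
\begin{equation}\label{wishart}
\E(A^*A)^{-1}=\frac{1}{k-s}\,I .
\end{equation}
Indeed, the mean is scalar by unitary invariance. A diagonal entry of $(A^*A)^{-1}$ is the reciprocal of the squared distance from one column of $A$ to the span of the others. That squared distance has the Gamma distribution with parameter $k-s+1$, whose reciprocal has mean $1/(k-s)$.

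Write $v=v_0+v_1$ with $v_0\in Y$ and $v_1\perp Y$. Then $Gv_1$ is independent of $A$, and
\[
e:=G(v-y_G)=Gv_1+A(v_0-y_G).
\]
Applying $I-Q$ gives
\[
\E|(I-Q)e|^2=(k-s)|v_1|^2 .
\]
Applying $A^+$ and using $\E A^+Gv_1=0$ gives $v_0-\E y_G=\E A^+Qe$. For a unit vector $\xi\in Y$, the Cauchy--Schwarz inequality and \eqref{wishart} yield
\[
|\langle v_0-\E y_G,\xi\rangle|^2\le\E|Qe|^2\;\E\langle(A^*A)^{-1}\xi,\xi\rangle=\frac{\E|Qe|^2}{k-s}.
\]
Take the supremum over $\xi$ and add the estimate for $|v_1|^2$.
\end{proof}

We now turn to the weights. The following lemma is the form in which we use the differentiation idea of \cite{HJ}. It also identifies our spaces with radially weighted Besov spaces of the kind studied in \cite{AHMR}. Let $\mathcal{R}=\sum z_i\partial_i$ be the radial derivative.

\begin{lemma}\label{local}
Let $H^2_\beta(\B_d)$ be of $M$-polynomial growth, and put $N=M+1$. There is a finite positive measure $\mu$ on $\B_d$ such that
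\[
\|f\|_\beta^2\asymp\int|(1+\mathcal{R})^Nf|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\sigma_j$ be normalized surface measure on the sphere of radius $\exp(-2^{-j})$, and put $\mu=\sum_{j\ge0}\beta_{2^j}^2\,2^{-2jN}\sigma_j$. The integral equals $\sum_nc_n\beta_n^2\|f_n\|_2^2$, where
\[
c_n=\sum_{j\ge0}t_j^{-2N}\Big(\frac{\beta_{2^j}}{\beta_n}\Big)^2\exp(-2n2^{-j}),\qquad t_j=\frac{2^j}{n+1}.
\]
By \eqref{growth}, the $j$-th term is at most $Ct_j^{-2}$ if $t_j\ge1$, and at most $Ct_j^{-2N-2M}e^{-1/t_j}$ if $t_j<1$. The term with $1\le t_j<2$ is bounded below. Hence $c_n\asymp1$.
\end{proof}

Closely related criteria for the Pick property appear in \cite{AHMR}.

\begin{lemma}\label{renorm}
If $H^2_\beta$ is of polynomial growth and $\beta$ is nondecreasing, then $H^2_\beta$ is a normalized complete Pick space in an equivalent norm.
\end{lemma}

\begin{proof}
Put $a_n=\beta_n^{-2}$, $a_\infty=\lim a_n$, and
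\[
\widetilde a_n=a_\infty+\sum_{j\ge0}(a_j-a_{j+1})e^{-n/(j+1)} .
\]
The term $a_\infty$ and the terms with $j\ge n$ together contribute between $a_n/e$ and $a_n$. By \eqref{growth}, the terms with $2^{-l-1}n<j+1\le2^{-l}n$ contribute at most $C4^{Ml}\exp(-2^l)a_n$. Summing over $l\ge0$ gives $\widetilde a_n\asymp a_n$.

We have $\widetilde a_0=1$. The sequence $\widetilde a_n$ is nonincreasing and logarithmically convex, because it is a positive combination of geometric sequences with ratios at most $1$. By Kaluza's lemma \cite[Chapter 7]{AM}, $\sum\widetilde a_n(z\overline w)^n$ is a normalized complete Pick kernel.
\end{proof}

We close the section with the published results on which we rely.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item The unilateral shift of multiplicity one is hyperreflexive \cite{Dav}.
\item Let $A$ be a contraction such that $A^n\to0$ and $A^{*n}\to0$ strongly, and $\|f(A)\|=\|f\|_\infty$ for all $f\in H^\infty$. Then the algebra $\{f(A):f\in H^\infty\}$ has property $X_{0,1}$ \cite[Chapter VI]{BFP}, and is therefore hyperreflexive \cite{Ber}.
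\end{enumerate}
\end{theorem}

\begin{theorem}\label{factor}
Let $\cH$ be a normalized complete Pick space.
\begin{enumerate}
\item For $x_1,\ldots,x_n\in\cH$ there are $h\in\cH$ and a contractive column $(\varphi_1,\ldots,\varphi_n)$ of multipliers such that $x_i=\varphi_ih$ and $\|h\|^2\le\sum\|x_i\|^2$ \cite{JM}.
\item A contractive column of multipliers is also a contractive row \cite{Har}. That is, $\|\sum\varphi_jg_j\|^2\le\sum\|g_j\|^2$ for all $g_1,\ldots,g_n\in\cH$.
\end{enumerate}
\end{theorem}

\section{Failure of the distance formula}

The mechanism is the following. Suppose that $x$ is not too small at a point of the disc. By Jensen's inequality, $x$ is then not too small on most of the boundary arc below that point, so it has an approximate reciprocal $q$ there. The function $q$ is not analytic, but after smoothing, $z^nq$ is analytic for large $n$. If the weight rises enough before frequency $n$, the errors are negligible. The invariant subspace generated by $x$ then almost contains a vector of frequency $n$ that does not depend on $x$.

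\subsection{Weighted shifts of polynomial growth}

\begin{proposition}\label{rankone}
For every $M$ there are constants $R_0$ and $c>0$ with the following property. Suppose that $H^2_\beta$ is of $M$-polynomial growth and that $\sup_{j\le l}\beta_l/\beta_j>R\ge R_0$. Then there is an operator $T$ of rank one such that
\[
\dist(T,H^\infty_\beta)\ge c\qquad\text{and}\qquad\alpha_1(T)\le\frac1{c\sqrt{\log R}} .
\]
\end{proposition}

\begin{proof}
All constants depend only on $M$. Put $\delta=R^{-1/(2M)}$. We choose $R_0$ so large that $\delta$ is as small as needed below.

\emph{Step 1. The operator.}
Choose $n$ with $\beta_n\ge R\min_{j\le n}\beta_j$, and let the minimum be attained at $j=k-1$. Multiplying the norm by a constant, we may assume that $\beta_{k-1}=1$. By \eqref{growth}, $k\le\delta^2(n+1)$. Put $m=\lfloor\delta n\rfloor$, so that $k\le4\delta m$. Then
\begin{equation}\label{levels}
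\beta_j\ge1\quad(j\le n),\qquad\beta_j\ge c/\delta\quad(m\le j\le n).
\end{equation}
The second inequality follows from $\beta_j\ge(\delta/2)^M\beta_n\ge2^{-M}\delta^{-M}$.

Let $a=e^{-1/k}$, so that $1-a^2\asymp1/k$, and define
\[
u(z)=\frac{\sqrt{1-a^2}}{1-az},\qquad\ell(x)=\sqrt{1-a^2}\,x(a),\qquad y=\frac{z^nu}{\beta_n},\qquad Tx=\ell(x)y .
\]
We have $\|\ell\|^2=(1-a^2)\sum_ja^{2j}\beta_j^{-2}$. Now $\beta_j\ge1$ for $j<k$, while $(k/(j+1))^M\le\beta_j\le((j+1)/k)^M$ for $j\ge k$. Hence $\|\ell\|\asymp1$. Also $\|y\|_\beta\le C$, by \eqref{growth}.

\emph{Step 2. The distance.}
For $j<k$ we have $\beta_{j+k}\le C\le C\beta_j$, and for $j\ge k$ we have $\beta_{j+k}\le C\beta_j$. Thus $\|M_{z^k}\|\le C$. Since $a^k=e^{-1}$,
\[
(M_{z^k}T-TM_{z^k})x=\ell(x)(z^k-e^{-1})y .
\]
For $0\le j<k$, the coefficient of $z^{n+j}$ in $(z^k-e^{-1})y$ is $-e^{-1}\sqrt{1-a^2}\,a^j/\beta_n$, and $\beta_{n+j}\asymp\beta_n$. So $\|(z^k-e^{-1})y\|_\beta\ge c$. By \eqref{comm}, $\dist(T,H^\infty_\beta)\ge c$.

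\emph{Step 3. An approximate reciprocal.}
Let $\|x\|_\beta\le1$ and put $\varepsilon=|\ell(x)|\le C$. We have to show that
\begin{equation}\label{goal}
\varepsilon\dist(y,H^\infty_\beta x)\le\frac{C}{\sqrt{\log(1/\delta)}} .
\end{equation}
This is clear if $\varepsilon\le\delta^{1/4}$, so assume that $\varepsilon>\delta^{1/4}$.

Let $p$ be the Taylor polynomial of $x$ of degree $m$. By \eqref{levels}, $\|p\|_2\le1$. Since $m/k\ge1/(4\delta)$,
\[
|\ell(x-p)|^2\le\frac Ck\sum_{j>m}e^{-2j/k}\Big(\frac jk\Big)^{2M}\le C\delta^2 .
\]
Hence $|\ell(p)|\ge\varepsilon/2$.

The function $F=p/u$ is a polynomial with $F(a)=\ell(p)$. The measure $d\nu=|u|^2d\sigma$ is the Poisson measure of the point $a$, and $\int|F|^2d\nu=\|p\|_2^2\le1$. Therefore $\int\log^+|F|\,d\nu\le1$, and Jensen's inequality gives
\[
\int\log^+\frac1{|F|}\,d\nu\le1+\log\frac2\varepsilon .
\]
On the circle, let $q_0=1/F$ where $|F|\ge\delta^{1/2}$, and $q_0=0$ elsewhere. Then $\|q_0\|_\infty\le\delta^{-1/2}$ and
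\begin{equation}\label{jensen}
\|q_0p-u\|_2^2=\nu\{|F|<\delta^{1/2}\}\le\frac{2\,(1+\log(2/\varepsilon))}{\log(1/\delta)}=:\theta^2 .
\end{equation}

\emph{Step 4. Making it analytic.}
Fix a smooth function $\chi$ with $0\le\chi\le1$ that is supported in $[-\frac12,\frac12]$ and equals $1$ on $[-\frac14,\frac14]$. Let $V$ be the Fourier multiplier $z^j\mapsto\chi(j/n)z^j$. In the angular variable, $V$ is convolution with a kernel $K$ on the line that satisfies $\int|K|\le C$ and $\int|tK(t)|\,dt\le C/n$.

Put $q=Vq_0$, so that $\|q\|_\infty\le C\delta^{-1/2}$. We have
\[
qp-V(q_0p)=\int K(t)\,q_0(\cdot-t)\,\big(p-p(\cdot-t)\big)\,dt
\]
and $\|p-p(\cdot-t)\|_2\le m|t|$. So the left side has $L^2$ norm at most $C\delta^{-1/2}m/n\le C\delta^{1/2}$. Together with \eqref{jensen} this gives
\begin{equation}\label{smooth}
\|qp-Vu\|_2\le\theta+C\delta^{1/2}.
\end{equation}
Define $\psi=z^nq/\beta_n$. This is an analytic polynomial with frequencies in $[n/2,3n/2]$, and $\|\psi\|_\infty\le C\delta^{-1/2}/\beta_n$. We split
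\[
\psi x-y=\frac{z^n(qp-Vu)}{\beta_n}+\frac{z^n(Vu-u)}{\beta_n}+\psi\,(x-p).
\]

The first term has frequencies in $[n/2,2n]$. By \eqref{growth} and \eqref{smooth}, its norm in $H^2_\beta$ is at most $C(\theta+\delta^{1/2})$.

Since $k\le\delta^2(n+1)$, the squared norm of the second term is at most
\[
\frac Ck\sum_{j>n/4}e^{-2j/k}\Big(1+\frac jn\Big)^{2M}\le C\delta^2 .
\]

For the third term, write $x-p=\sum_{i\ge0}x_i$, where $x_0$ has frequencies in $(m,n]$, and $x_i$ has frequencies in $(2^{i-1}n,2^in]$ for $i\ge1$. By \eqref{levels}, $\|x_0\|_2\le C\delta$. The product $\psi x_0$ has frequencies in $[n/2,5n/2]$, so
\[
\|\psi x_0\|_\beta\le C\beta_n\|\psi\|_\infty\|x_0\|_2\le C\delta^{1/2}.
\]
For $i\ge1$ the frequencies of $\psi x_i$ lie in $[2^{i-1}n,2^{i+1}n]$, so $\|\psi x_i\|_\beta\le C\|\psi\|_\infty\|x_i\|_\beta$. These intervals have bounded overlap, and $\beta_n\ge c/\delta$. Hence
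\[
\Big\|\psi\sum_{i\ge1}x_i\Big\|_\beta\le C\|\psi\|_\infty\le C\delta^{1/2}.
\]

Altogether, $\|\psi x-y\|_\beta\le C(\theta+\delta^{1/2})$. The quantity $\varepsilon^2(1+\log(2/\varepsilon))$ is bounded above, so \eqref{goal} follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{disc}.}
Proposition \ref{rankone} gives $(1)\Rightarrow(2)$. If (3) holds, the multiplier norm is equivalent to the supremum norm by the closed graph theorem, and (2) follows.

Assume (2). The weight $\beta'_n=\sup_{l\ge n}\beta_l$ is nonincreasing and defines an equivalent norm. In this norm $M_z$ is a contraction, so $\|M_f\|\le\|f\|_\infty$ for $f\in H^\infty$ by von Neumann's inequality. The reverse inequality holds because point evaluations in the disc are bounded. This proves (3).

If $\lim\beta'_n>0$, the space is $H^2$ with an equivalent norm, and (1) follows from Theorem \ref{known}(1). If $\beta'_n\to0$, the powers of $M_z$ and of $M_z^*$ tend strongly to zero, as one checks on polynomials. Then (1) follows from Theorem \ref{known}(2). \qed

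\subsection{The unit ball}

In several variables we replace $z^n$ by the polynomials of Ryll and Wojtaszczyk \cite{RW}. These are homogeneous polynomials $Y_n$ of degree $n$ with $\|Y_n\|_2=1$ and $\|Y_n\|_\infty\le C_d$, the supremum being taken over the ball.

\begin{lemma}\label{toeplitz}
Let $q$ be a polynomial in $z$ and $\overline z$. For all large $n$ there is an analytic polynomial $\Psi_n$ with the following properties, where $C_q$ does not depend on $n$.
\begin{enumerate}
\item The degrees of its homogeneous parts lie in $[n-C_q,n+C_q]$, and each part has supremum norm at most $C_q$.
\item $\|\Psi_n-qY_n\|_2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a homogeneous polynomial $Y$ of degree $l\ge1$, put $\Lambda_iY=\partial_iY/(l+d-1)$. A computation on monomials shows that $\Lambda_iY$ is the Szeg\H{o} projection of $\overline z_iY$. By Euler's identity,
\[
\sum_i\|\Lambda_iY\|_2^2=\sum_i\langle z_i\Lambda_iY,Y\rangle=\frac l{l+d-1}\|Y\|_2^2 .
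\]
Since $\sum_i\|\overline z_iY\|_2^2=\|Y\|_2^2$, it follows that
\[
\sum_i\|\overline z_iY-\Lambda_iY\|_2^2=\frac{d-1}{l+d-1}\|Y\|_2^2 .
\]
Cauchy's estimate on the ball of radius $1+1/l$ gives $\|\Lambda_iY\|_\infty\le e\|Y\|_\infty$. If $q=\sum c_{\gamma\eta}z^\gamma\overline z^\eta$, take $\Psi_n=\sum c_{\gamma\eta}z^\gamma\Lambda^\eta Y_n$ and apply these estimates repeatedly.
\end{proof}

\noindent{\bf Proof of Theorem \ref{ball}.}
Put $\cA=H^\infty_\beta(\B_d)$, $y_n=Y_n/\beta_n$ and $T_nx=x(0)y_n$. Then $\|y_n\|_\beta=1$, $T_nM_{z_i}=0$, and
\[
\sum_i\|M_{z_i}T_n1\|_\beta^2=w_{n+1}^2 .
\]
By \eqref{comm}, $\inf_n\dist(T_n,\cA)>0$. It remains to prove that $\alpha_1(T_n)\to0$.

Suppose not. Along a subsequence there are unit vectors $x_n$ and a constant $c>0$ with
\begin{equation}\label{contra}
|x_n(0)|\dist(y_n,\cA x_n)\ge c .
\end{equation}
Both factors are at most $1$, so both are at least $c$. Since $\beta_n\to\infty$, our space embeds compactly in the Hardy space of the ball. Passing to a further subsequence, we get $\|x_n-x\|_2\to0$, where $x$ belongs to the Hardy space and $x(0)\ne0$. The boundary values of $x$ are nonzero almost everywhere \cite[Chapter 5]{Rud}. So, given $\varepsilon>0$, there is a polynomial $q$ in $z$ and $\overline z$ with $\|qx-1\|_2<\varepsilon$. Let $\Psi_n$ be given by Lemma \ref{toeplitz}.

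If $Z$ is homogeneous of degree $l$, then
\[
\|Zf\|_\beta^2\le\|Z\|_\infty^2\sum_j\beta_{l+j}^2\|f_j\|_2^2 .
\]
For $|l-n|\le n/2$, \eqref{growth} gives $\beta_{l+j}\le C\max(\beta_n,\beta_j)$. Consequently, for large $n$,
\begin{equation}\label{tame}
\frac{\|\Psi_nf\|_\beta}{\beta_n}\le C_q'\Big(\|f\|_2+\frac{\|f\|_\beta}{\beta_n}\Big).
\end{equation}

Let $p$ be an analytic polynomial. By \eqref{tame},
\[
\limsup_n\frac{\|\Psi_n(x_n-p)\|_\beta}{\beta_n}\le C_q'\|x-p\|_2 .
\]
The degrees occurring in $\Psi_np-Y_n$ differ from $n$ by a bounded amount, and $w_j\to1$. Hence, by Lemma \ref{toeplitz}(2),
\[
\limsup_n\frac{\|\Psi_np-Y_n\|_\beta}{\beta_n}\le\limsup_n\|(qp-1)Y_n\|_2\le C_d\|qp-1\|_2 .
\]
Add these two estimates and let $p\to x$ in $L^2(\sigma)$. We obtain
\[
\limsup_n\Big\|\frac{\Psi_n}{\beta_n}\,x_n-y_n\Big\|_\beta\le C_d\,\varepsilon .
\]
For small $\varepsilon$ this contradicts \eqref{contra}. Finally, $H^2_d$ has $w_n^2=(n+d-1)/n$, so it satisfies the hypotheses when $d\ge2$. \qed

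\subsection{Examples}

\begin{example}
Let $\beta_n=(n+1)^\lambda$ with $\lambda$ real. Then $M_z$ is hyperreflexive exactly when $\lambda\le0$. Hyperreflexivity is already lost for $\beta_n=\log(n+e)$.
\end{example}

\begin{example}
The space on $\B_d$ with kernel $(1-\langle z,w\rangle)^{-s}$, $s>0$, is of polynomial growth and has $\beta_n^2\asymp(n+1)^{d-s}$. Its multiplier algebra is not hyperreflexive for any $s<d$.
\end{example}

\begin{example}
It is the rises of the weight that matter, rather than its size. Put
\[
\beta_n=\exp g(\log(n+1)),\qquad g(t)=-t+2\sqrt t\,\sin(2\sqrt t).
\]
The derivative of $g$ is bounded, so $H^2_\beta$ is of polynomial growth. We have $\beta_n\to0$, as for the Bergman space. However, $g'\ge\sqrt3-1$ on arbitrarily long intervals. So $M_z$ is not power bounded, and it is not hyperreflexive.
\end{example}

\section{Distance formulas with several vectors and finite Blaschke products}

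Both positive results are proved by averaging. Given many vectors, we apply the hypothesis to a few random linear combinations of them, and take the mean of the resulting multipliers. Averaging is a classical tool for distance estimates in von Neumann algebras \cite{Ros}. There the average is taken over unitary operators, whereas here it is taken over the test vectors.

\medskip
\noindent{\bf Proof of Theorem \ref{jets}.}
Let $N=M+1$ and $L=(1+\mathcal{R})^N$. By Lemma \ref{local} we may work with the norm $\|f\|^2=\int|Lf|^2d\mu$. Put $r=N+1=M+2$ and let $k>r$. We show that in this norm
\begin{equation}\label{kr}
\dist(T,H^\infty_\beta(\B_d))\le\sqrt{\frac k{k-r}}\;\alpha_k(T).
\end{equation}

Fix a unit vector $x=(x_1,\ldots,x_n)$ and $\varepsilon>0$. For a scalar $k\times n$ matrix $G$, the vector $Gx$ has $k$ components, and $T^{(k)}Gx=GT^{(n)}x$. So there is a multiplier $\psi_G$ with
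\begin{equation}\label{select}
\|G(T^{(n)}x-\psi_Gx)\|\le\alpha_k(T)\|Gx\|+\varepsilon\|G\| .
\end{equation}
For $G\ne0$ the inequality can be made strict, and it then persists near $G$. It is also homogeneous in $G$. By compactness of the unit sphere of matrices, we may choose $G\mapsto\psi_G$ to be Borel and to take finitely many values. Now let $G$ be Gaussian, and put $\psi=\E\psi_G$.

Fix $z\in\B_d$. By Leibniz' rule,
\[
L(\varphi x_i)=\sum_{s=0}^N\binom Ns\,\mathcal{R}^s\varphi\cdot(1+\mathcal{R})^{N-s}x_i .
\]
Hence, as $\varphi$ runs over all multipliers, the vectors $(L(\varphi x_i)(z))_{i\le n}$ form a subspace $Y\subset\mathbb{C}^n$ of dimension at most $r$. Apply Lemma \ref{gauss} to this subspace, with
\[
v=\big((LTx_i)(z)\big)_{i\le n},\qquad y_G=\big(L(\psi_Gx_i)(z)\big)_{i\le n},
\]
and integrate the result with respect to $\mu$. This gives
\[
\|T^{(n)}x-\psi x\|^2\le\frac1{k-r}\,\E\|G(T^{(n)}x-\psi_Gx)\|^2 .
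\]
Use \eqref{select} and $\E\|Gx\|^2=k$, and let $\varepsilon\to0$. We find that $\alpha_n(T)\le\sqrt{k/(k-r)}\,\alpha_k(T)$ for every $n$. Lemma \ref{sup} now gives \eqref{kr}. \qed

\begin{remark}
For the Bergman space of any bounded domain in $\mathbb{C}^d$, the same proof applies with $L$ the identity and $r=1$. Its multiplier algebra is therefore $2$-hyperreflexive with constant $\sqrt2$.
\end{remark}

In a complete Pick space, one of the two test vectors can be kept fixed. This avoids any dependence on the order of differentiation.

\medskip
\noindent{\bf Proof of Theorem \ref{pick}.}
Let $\alpha>\alpha_2(T)$, and let $x=(x_1,\ldots,x_n)$ be a unit vector. By Theorem \ref{factor}(1), write $x_i=\varphi_ih$, where $\|h\|\le1$ and $(\varphi_i)$ is a contractive column.

Let $\omega_1,\ldots,\omega_n$ be independent and uniformly distributed on the cube roots of unity. Put $x_\omega=\sum\omega_jx_j$, so that $\E\|x_\omega\|^2=1$. For each $\omega$, testing on the pair $(x_\omega,h)$ gives a multiplier $\psi_\omega$ such that the errors
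\[
a_\omega=Tx_\omega-\psi_\omega x_\omega,\qquad b_\omega=Th-\psi_\omega h
\]
satisfy $\|a_\omega\|^2+\|b_\omega\|^2\le\alpha^2(\|x_\omega\|^2+\|h\|^2)$. Hence
\begin{equation}\label{errors}
\E\|a_\omega\|^2+\E\|b_\omega\|^2\le2\alpha^2 .
\end{equation}

Put $\psi=\E\psi_\omega$, $a_i=\E[\overline\omega_ia_\omega]$, and $b_{ij}=\E[\overline\omega_i\omega_jb_\omega]$ for $i\ne j$. Multipliers commute, so
\[
Tx_i=\E[\overline\omega_iTx_\omega]=a_i+\sum_j\varphi_j\,\E[\overline\omega_i\omega_j\psi_\omega h].
\]
The term with $j=i$ equals $\psi x_i$. For $j\ne i$, substitute $\psi_\omega h=Th-b_\omega$ and use $\E[\overline\omega_i\omega_j]=0$. We obtain
\[
Tx_i-\psi x_i=a_i-\sum_{j\ne i}\varphi_jb_{ij}.
\]

The functions $\overline\omega_i$ are orthonormal. So are the functions $\overline\omega_i\omega_j$, indexed by ordered pairs $i\ne j$, since they are distinct characters of $(\mathbb{Z}/3\mathbb{Z})^n$. By Theorem \ref{factor}(2), Bessel's inequality and \eqref{errors},
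\begin{align*}
\|T^{(n)}x-\psi x\|&\le\Big(\sum_i\|a_i\|^2\Big)^{1/2}+\Big(\sum_{i\ne j}\|b_{ij}\|^2\Big)^{1/2}\\
&\le\big(\E\|a_\omega\|^2\big)^{1/2}+\big(\E\|b_\omega\|^2\big)^{1/2}\le2\alpha .
\end{align*}
Thus $\alpha_n(T)\le2\alpha_2(T)$ for every $n$, and Lemma \ref{sup} completes the proof. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{blaschke}.}
By Theorem \ref{HJ}, the weakly closed unital algebra generated by $M_B$ is similar to $(H^\infty_\beta)^{(m)}$. By Lemma \ref{ampl}, $M_B$ is hyperreflexive if and only if $H^\infty_\beta$ is $m$-hyperreflexive. Part (1) now follows from Theorem \ref{jets}.

Let $\beta$ be monotone. If it is bounded, then $M_z$ is power bounded. By Theorem \ref{disc}, $H^\infty_\beta$ is hyperreflexive, and hence $m$-hyperreflexive for every $m$. If $\beta$ is unbounded, then it is nondecreasing, and $H^\infty_\beta$ is not hyperreflexive by Theorem \ref{disc}. It is $m$-hyperreflexive for all $m\ge2$ by Lemma \ref{renorm} and Theorem \ref{pick}. This proves (2). \qed

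\begin{remark}
In particular, the Dirichlet shift is not hyperreflexive although its square is. For weights that are neither monotone nor power bounded, Theorems \ref{disc} and \ref{blaschke} decide the orders $m=1$ and $m\ge M+3$. We do not know whether order two always suffices for such weights.
\end{remark}

\end{document}
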